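\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Vl}{V_{\rm LO}}
\newcommand{\Vn}{V_{\rm NLO}}

\begin{document}

\title{Symmetry Breaking to All Orders in Scalar QED with Minimal and Non-minimal Chern-Simons Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study radiative symmetry breaking in $2+1$ dimensional scalar QED with a Chern-Simons term and a magnetic moment coupling $\gamma_0$. Earlier two-loop evidence for the stability of the broken vacuum came from numerical examples. For $\gamma_0\neq0$ it also required a relation between the couplings which cancels a $v^8$ divergence. We show that this relation is gauge dependent and unnecessary. We complete the Lagrangian, by terms of second and higher order in $\gamma_0$, to one which is renormalizable to all orders for arbitrary couplings. For both the original and the completed Lagrangian we construct a weak coupling expansion in which the radiatively induced vacuum is stable to all orders, and we obtain its gauge independent energy in closed form through next-to-next-to-leading order. This yields an analytic criterion for symmetry breaking, the critical mass of the non-minimal model, and the phase diagram of the minimal model, which contains a first order transition between two broken vacua.
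\end{abstract}

\maketitle

\section{Introduction}

In $2+1$ dimensions the photon can have a gauge invariant Chern-Simons mass \cite{DJT}, and a spinless particle can have a magnetic moment \cite{Stern}. Scalar QED with the first of these terms is called the minimal model, and with the second the non-minimal model. In either one, fluctuations of the gauge field may break the symmetry, as they do in ordinary scalar QED \cite{CW}.

Tan, Tekin and Hosotani calculated the two-loop effective potential of the minimal model \cite{TTH}. They found that symmetry breaking at one loop appears to depend on the renormalization point, and that dimensional transmutation occurs at two loops. Logarithms have since been resummed in theories without a Maxwell term \cite{DF}. It has also been argued that a large Chern-Simons mass turns the first order transition into a continuous one \cite{MNS}.

For the massless non-minimal model, Carrington and Kunstatter showed that the one-loop potential breaks the symmetry whenever it is bounded below \cite{CK}. At two loops the model is not renormalizable. Its Landau gauge effective potential can still be renormalized if the magnetic coupling $\gamma_0$ and the sextic coupling $\nu$ satisfy \cite{CCKM}
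\begin{equation}
e^2\gamma_0^2=\frac{3\pm\sqrt5}{60}\,\nu .
\label{constraint}
\end{equation}
Irvine, Carrington, Kunstatter and Pickering imposed this constraint and compared the one- and two-loop potentials of both models numerically \cite{ICKP}. For several choices of parameters, renormalized at the minimum, they found symmetry breaking with small two-loop corrections. This leaves open which couplings break the symmetry, what happens away from (\ref{constraint}), and whether higher loops are small.

In this paper we answer these questions at weak coupling, using two ideas from other work. The first is the duality between a self-dual vector field and Maxwell-Chern-Simons theory \cite{DJ}. It maps a minimal coupling to a magnetic coupling, accompanied by a current-current interaction and a field dependent permeability \cite{dual}. We apply it to a scalar with both a charge and a magnetic moment, and obtain a renormalizable non-minimal model. The second idea is to count the vector loop as part of the leading order potential \cite{AE}. Without Chern-Simons couplings this expansion has been carried to three loops \cite{EST}. We extend it to both Chern-Simons couplings. Our main result is the expansion (\ref{Eb}), (\ref{Es}) of the vacuum energy, with the criterion (\ref{crit}) that follows from it. All statements are made within perturbation theory.

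Section II defines the models and establishes renormalizability. Section III contains the two-loop potential and the estimate of all higher orders. The minimal model is analyzed in section IV and the non-minimal model in section V. Section VI gives our conclusions.

\section{Scalar QED with Minimal and Non-minimal Chern-Simons Couplings}

\subsection{The Lagrangians}

We work in Euclidean space with $\hbar=1$ and write $D=\partial+ieA$, $f=\nabla\times A$, $J={\rm Im}(\phi^*D\phi)$ and $\rho=|\phi|$. The {\em original} Lagrangian is
\begin{gather}
{\cal L}_{\rm orig}=\frac12|D\phi|^2+\frac12f^2+ig\,f\cdot J-\frac{i\kappa}{2}A\cdot f+U,
\label{Lorig}\\
U=\frac{m^2}{2}\rho^2+\frac{\lambda}{4!}\rho^4+\frac{\nu}{6!}\rho^6,\qquad g=\frac{\gamma_0}{2}.\nonumber
\end{gather}
The minimal model has $g=0$. The non-minimal model has $\kappa=0$; its sextic coupling is called $\lambda$ in \cite{ICKP}. We define the {\em completed} Lagrangian by
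\begin{equation}
{\cal L}_{\rm comp}=\frac12|D\phi|^2+\frac{(f+igJ)^2}{2(1+g^2\rho^2)}-\frac{i\kappa}{2}A\cdot f+U .
\label{Lcomp}
\end{equation}
It has the same fields and parameters as (\ref{Lorig}), and agrees with it to first order in $g$.

Both Lagrangians can be written with an auxiliary vector field $b$:
\begin{align}
{\cal L}_{\rm orig}&=\frac12|D\phi|^2+\frac12(b-gJ)^2+ib\cdot f-\frac{i\kappa}{2}A\cdot f+U,\\
{\cal L}_{\rm comp}&=\frac12|(D-igb)\phi|^2+\frac12b^2+ib\cdot f-\frac{i\kappa}{2}A\cdot f+U .
\label{Lb}
\end{align}
The Gaussian integral over $b$ returns (\ref{Lorig}) and (\ref{Lcomp}). Here and below we drop terms proportional to $\delta^3(0)$, which vanish in dimensional regularization.

Set $\sigma=1$ for the original and $\sigma=0$ for the completed Lagrangian. In the unitary gauge $\phi=\rho$, with $B=(A,b)^T$, we have
\begin{gather}
{\cal L}=\frac12(\partial\rho)^2+U+\frac12B^T\left[{\cal M}(\rho)+z\,{\cal K}\right]B,\qquad z=i\nabla\times ,
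\label{Lu}\\
{\cal M}=\begin{pmatrix}e^2\rho^2+\sigma e^2g^2\rho^4&-eg\rho^2\\-eg\rho^2&1+(1-\sigma)g^2\rho^2\end{pmatrix},\qquad
{\cal K}=\begin{pmatrix}-\kappa&1\\1&0\end{pmatrix}.\nonumber
\end{gather}
For $\rho>0$ the matrix ${\cal M}$ is positive, with $\det{\cal M}=e^2\rho^2$. On transverse modes of momentum $p$ the operator $z$ has eigenvalues $\pm ip$.

For a constant field $\rho=v$ we define
\begin{gather}
x=v^2,\qquad \beta=2eg-(1-\sigma)\kappa g^2,\qquad \hat e^2=e^2-\beta\kappa,\nonumber\\
K=\beta x-\kappa,\qquad S=\sqrt{K^2+4e^2x}.
\end{gather}
Then $\det({\cal M}+z{\cal K})=-z^2+Kz+e^2x$. Its roots are $z_1=m_1$ and $z_2=-m_2$, where
\begin{equation}
m_{1,2}=\tfrac12(S\pm K)
\end{equation}
are the gauge boson masses. At $\kappa=0$ the two Lagrangians have the same masses, with $\beta=e\gamma_0$. We also need the weights $w_i=d\ln m_i/d\ln x$. Differentiating the equation for the roots gives
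\begin{equation}
w_1=\frac{m_1+\kappa}{S},\qquad w_2=\frac{m_2-\kappa}{S},\qquad w_1+w_2=1,\qquad w_1w_2=\frac{\hat e^2x}{S^2}.
\label{w}
\end{equation}

\subsection{Renormalizability}

In (\ref{Lb}) the scalar couples minimally to the single field $a=eA-gb$. We use $a$ and $b$ as variables and choose the Landau gauge $\partial\cdot a=0$. No vertex contains $b$. Its longitudinal part decouples, and its transverse part can be integrated out exactly. The propagator of $a$ is $q^T[{\cal M}(0)+z{\cal K}]^{-1}q$ with $q=(e,-g)^T$, which gives
\begin{equation}
{\cal D}_0(z)=-\frac{e^2+\beta z}{z(z+\kappa)}=-\frac{\beta}{z}-\frac{\hat e^2}{z(z+\kappa)} .
\label{D0}
\end{equation}
This is the sum of a pure Chern-Simons propagator and a Maxwell-Chern-Simons propagator. There is no ghost, since $\hat e^2=(e-\kappa g)^2\ge0$ for $\sigma=0$.

The propagator (\ref{D0}) falls at least as fast as $1/p$, and the vertices are those of ordinary scalar QED. Consider a graph with $E_\phi$ scalar legs, $E_a$ gauge legs, $n_4$ quartic scalar vertices and $n_2$ mass insertions. Its superficial degree of divergence satisfies
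\begin{equation}
\omega\le3-\tfrac12E_\phi-E_a-n_4-2n_2
\end{equation}
at every loop order. With a gauge invariant regulator, the counterterms are therefore local, gauge invariant, charge conjugation even operators of dimension at most three, built from $\phi$ and $a$. These are
\begin{equation}
1,\qquad \rho^2,\qquad \rho^4,\qquad \rho^6,\qquad |(\partial+ia)\phi|^2,\qquad a\cdot\nabla\times a .
\end{equation}
The first five renormalize the vacuum energy, the potential and the field $\phi$. The last adds a term $c\,z$ to ${\cal D}_0^{-1}$. This preserves the form (\ref{D0}), with
\begin{equation}
(e^2,\ \beta,\ \kappa)\ \to\ \frac{(e^2,\ \beta,\ \kappa-ce^2)}{1-c\beta},\qquad \hat e^2\to\frac{\hat e^2}{(1-c\beta)^2}.
\end{equation}
Thus {\em the completed model is renormalizable to all orders, with no relation among its couplings.}

The original model with $g\ne0$ is not renormalizable \cite{CCKM}. We treat it as an effective field theory, in the sense made precise in section III C.

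\section{The Effective Potential}

We do the tensor algebra in three dimensions and continue the resulting scalar integrals to $n$ dimensions \cite{CSW}. One-loop integrals have no poles, and two-loop integrals have only an overall simple pole. A different treatment of the $\epsilon$ tensor therefore changes the two-loop potential only by finite local terms.

Let $d_1=p^2+u_1^2$, $d_2=q^2+u_2^2$ and $d_3=(p+q)^2+u_3^2$, and define
\begin{equation*}
[N]=16\pi^2\int\frac{d^np\,d^nq}{(2\pi)^{2n}}\frac{N}{d_1d_2d_3},\qquad L(u)=\ln\frac{\mu}{u}.
\end{equation*}
We subtract the pole together with the constant used in \cite{TTH}. The basic integrals \cite{TTH} then give
\begin{equation}
[1]=L(u_1+u_2+u_3),\quad [d_3]=u_1u_2,\quad [d_3^2]=-y\,u_1u_2,\quad [d_1d_2]=0,
\label{rules}
\end{equation}
and permutations, where $y=u_1^2+u_2^2-u_3^2$. Using $2p\cdot q=d_3-d_1-d_2+y$ we obtain
\begin{align}
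[p\cdot q]&=\tfrac12\left\{y[1]+u_1u_2-(u_1+u_2)u_3\right\},\nonumber\\
[(p\cdot q)^2]&=\tfrac12y\,[p\cdot q]-\tfrac12(u_1^3+u_2^3)u_3,\label{rules2}\\
[p^2q^2]&=u_1^2u_2^2[1]-(u_1^3+u_2^3)u_3 .\nonumber
\end{align}
The pole of any two-loop graph is proportional to its coefficient of $\ln\mu$.

\subsection{Landau Gauge}

We start with the completed model and set $\phi=v+\chi+i\eta$. The scalar masses are
\begin{equation*}
m_\chi^2=m^2+\frac{\lambda x}{2}+\frac{\nu x^2}{24},\qquad m_\eta^2=m^2+\frac{\lambda x}{6}+\frac{\nu x^2}{120}.
\end{equation*}
The gauge propagator is $({\cal D}_0^{-1}+x)^{-1}=x^{-1}\sum_iw_iz_i/(z_i-z)$, or
\begin{equation}
{\cal D}_{\mu\nu}(p)=\frac1x\sum_{i=1,2}w_iz_i\,\frac{z_i(\delta_{\mu\nu}-p_\mu p_\nu/p^2)+\epsilon_{\mu\nu\alpha}p_\alpha}{p^2+m_i^2}.
\end{equation}
Through two loops the potential is
\begin{equation}
V=U-\frac{m_\chi^3+m_\eta^3+m_1^3+m_2^3}{12\pi}+\frac{Y_0+Y_1+Y_2}{16\pi^2},
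\label{V2}
\end{equation}
where $Y_k$ collects the graphs with $k$ gauge lines. The purely scalar graphs give \cite{TTH}
\begin{align}
Y_0={}&\frac18\Big(\lambda+\frac{\nu x}{2}\Big)m_\chi^2+\frac18\Big(\lambda+\frac{\nu x}{10}\Big)m_\eta^2+\frac14\Big(\frac\lambda3+\frac{\nu x}{10}\Big)m_\chi m_\eta\nonumber\\
&-\frac{x}{12}\Big(\lambda+\frac{\nu x}{6}\Big)^2L(3m_\chi)-\frac x4\Big(\frac\lambda3+\frac{\nu x}{30}\Big)^2L(m_\chi+2m_\eta).
\end{align}
The other graphs are a figure eight and two theta graphs. Their integrands are
\begin{gather*}
\frac12{\cal D}_{\mu\mu}(p)\Big(\frac1{q^2+m_\chi^2}+\frac1{q^2+m_\eta^2}\Big),\\
-\frac{2q_\mu{\cal D}_{\mu\nu}(p)q_\nu}{(q^2+m_\chi^2)((p+q)^2+m_\eta^2)},\qquad
-\frac{x\,{\cal D}_{\mu\nu}(p){\cal D}_{\mu\nu}(q)}{(p+q)^2+m_\chi^2}.
\end{gather*}
In the last of these the tensors contract to $z_iz_j\{1+(p\cdot q)^2/p^2q^2\}+2p\cdot q$. We separate the factors $1/p^2$ and $1/q^2$ by partial fractions and apply (\ref{rules}) and (\ref{rules2}). With $\Delta(r,s,t)=r^2+s^2+t^2-2rs-2st-2tr$, the result is
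\begin{align}
Y_1=\frac1{2x}\sum_iw_i\Big\{&(m_\chi^2-m_\eta^2)^2L(m_\chi+m_\eta)-\Delta(m_i^2,m_\chi^2,m_\eta^2)L(m_i+m_\chi+m_\eta)\nonumber\\
&+m_i^2m_\chi m_\eta+m_i(m_\chi+m_\eta)\big(m_i^2-(m_\chi-m_\eta)^2\big)\Big\},
\label{Y1}\\
Y_2=-\frac1{4x}\sum_{i,j}w_iw_j\Big\{&\big((z_i+z_j)^2-m_\chi^2\big)^2L(m_i+m_j+m_\chi)\nonumber\\
&-2(m_i^2-m_\chi^2)^2L(m_i+m_\chi)+m_\chi^4L(m_\chi)\nonumber\\
&+m_im_j(m_i^2+m_j^2+4z_iz_j-m_\chi^2)-2m_im_\chi(m_j^2+4z_iz_j)\Big\}.
\label{Y2}
\end{align}

To extract the divergence, define $N_k=\sum_iw_iz_i^k$. These moments obey $N_0=1$, $N_1=\beta x$ and $N_{k+2}=KN_{k+1}+e^2xN_k$. The coefficient of $\ln\mu$ in $Y_1+Y_2$ is
\begin{equation}
P(x)+(m_\chi^2+m_\eta^2)(\beta^2x+\hat e^2)+\beta^2x\,m_\chi^2,
\label{pole}
\end{equation}
where
\begin{align}
P(x)&=-\frac{N_4+4N_3N_1+3N_2^2}{2x}\nonumber\\
&=-4\beta^4x^3-\tfrac{17}{2}\beta^2\hat e^2x^2-\hat e^2(2e^2-5\beta\kappa)x-\tfrac12\kappa^2\hat e^2 .
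\label{P}
\end{align}
The divergence is a cubic polynomial in $v^2$ for all couplings, as section II B requires.

There are two checks. At $g=0$, (\ref{Y1}) and (\ref{Y2}) reproduce the potential of \cite{TTH}, apart from scheme dependent multiples of $e^4v^2$ and $e^2\kappa^2$. At $\hat e=m=\lambda=0$ the model is a pure Chern-Simons theory. The coefficient of $v^6\ln v$ in (\ref{V2}) is then $(16\beta^4-\frac{11}{30}\nu\beta^2+\frac7{675}\nu^2)/32\pi^2$, which is the known value \cite{TTH,ICKP}.

\subsection{Unitary Gauge}

The form (\ref{Lu}) lets us treat both Lagrangians together. Set $\rho=v+h$, and choose a basis for $B$ in which ${\cal M}(v)=1$ and ${\cal K}=-{\rm diag}(1/z_1,1/z_2)$. The two vector propagators are
\begin{equation}
\frac{m_i^2\delta_{\mu\nu}+p_\mu p_\nu+z_i\epsilon_{\mu\nu\alpha}p_\alpha}{p^2+m_i^2},
\end{equation}
and the cubic vertex is $\frac12hB^T\Gamma B$ with $\Gamma=d{\cal M}/dv$.

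First order perturbation theory for the roots $z_i$ gives $\Gamma_{ii}=2w_i/v$. The off-diagonal element follows from the ratio $\det\Gamma/\det{\cal M}$, which is independent of the basis and equals $-4\sigma g^2$. Hence
\begin{equation}
\Gamma_{12}^2=\frac{4w_1w_2}{x}+4\sigma g^2=4\Big(\frac{\hat e^2}{S^2}+\sigma g^2\Big).
\label{G12}
\end{equation}
The only divergent two-loop graph with vector lines is the theta graph,
\begin{equation}
-\frac1{64\pi^2}\sum_{i,j}\Gamma_{ij}^2\left[(p\cdot q+z_iz_j)^2+m_i^2d_2+m_j^2d_1\right],
\label{theta}
\end{equation}
where $(u_1,u_2,u_3)=(m_i,m_j,m_\chi)$. The coefficient of $\ln\mu$ in the bracket is $\frac14((z_i+z_j)^2-m_\chi^2)^2$.

At large $v$, the only divergence which grows faster than $v^6$ comes from the last term in (\ref{G12}). It is proportional to $\sigma g^2(K^2-m_\chi^2)^2$, and its $v^8$ part vanishes when $e^2\gamma_0^2=\nu/24$. This differs from the Landau gauge condition (\ref{constraint}). {\em The constraint therefore depends on the gauge}, and we do not impose it.

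We will need (\ref{theta}) with a massless scalar line. By (\ref{rules2}) the bracket is then $\frac14\{(z_i+z_j)^4L(m_i+m_j)+m_im_j(m_i^2+m_j^2+4z_iz_j)\}$, and the graph equals
\begin{align}
\Vn(x)=-\frac1{32\pi^2}\Big\{&\frac1x\sum_iw_i^2m_i^4\big(8L(2m_i)+3\big)\nonumber\\
&+\Big(\frac{\hat e^2}{S^2}+\sigma g^2\Big)\big(K^4L(S)+e^2x(K^2-2e^2x)\big)\Big\}.
\label{VNLO}
\end{align}

For $\sigma=0$ this equals the Landau gauge expression $(Y_1+Y_2)/16\pi^2$ at $m_\chi=m_\eta=0$, in which the terms containing $L(m_i)$ cancel. For $\sigma=1$ the coefficient of $\ln\mu$ is $(P-\frac12g^2K^4)/16\pi^2$. At $\kappa=0$ and vanishing scalar masses this agrees with the pole of $V_4+\frac14V_5$ in the notation of \cite{ICKP}. The factor $\frac14$ is also needed for the printed $V_5$ to agree with \cite{TTH} at $\gamma_0=0$.

\subsection{Expansion to All Orders}

Symmetry breaking is radiative when the vector loop is comparable to $U$. We therefore take as the leading order potential
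\begin{equation}
\Vl(x)=\frac{m^2x}{2}+\frac{\lambda x^2}{24}+\frac{\nu x^3}{720}-\frac{F(x)}{12\pi},\qquad F=m_1^3+m_2^3=S(K^2+e^2x).
\label{VLO}
\end{equation}
Primes will denote derivatives with respect to $x$. At large $x$ we have $F\simeq|\beta|^3x^3$, so we assume the stability bound of \cite{CK},
\begin{equation}
\nu>\nu_*\equiv\frac{60}{\pi}|\beta|^3 .
\label{stab}
\end{equation}
We also allow $\beta=\nu=0$ with $\lambda>0$.

We introduce a small parameter $\zeta$ by holding $e$ and the barred quantities fixed in
\begin{equation}
m^2=\frac{\bar m^2}{\zeta},\quad \lambda=\zeta\bar\lambda,\quad \nu=\zeta^3\bar\nu,\quad \kappa=\frac{\bar\kappa}{\zeta},\quad g=\zeta\bar g,\quad \mu=\frac{\bar\mu}{\zeta}.
\label{scaling}
\end{equation}
The barred couplings are independent, and may vanish if stability allows it. Now rescale the coordinates and fields by $r=\zeta\bar r$, $\rho=\bar\rho/\zeta$, $A=\zeta^{-1/2}\bar A$ and $b=\zeta^{-3/2}\bar b$. The parameter $\zeta$ drops out of every term in the action of (\ref{Lu}) except the scalar kinetic term. After the Gaussian integral over $B$ the action is
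\begin{equation}
\frac1{2\zeta}\int d^3\bar r\,(\partial\bar\rho)^2+{\cal W}[\bar\rho].
\end{equation}
The functional ${\cal W}$ is independent of $\zeta$, and for constant fields its density is $\zeta^3\Vl$.

Let $x_0>0$ be a minimum of $\Vl$ at which
\begin{equation}
m_h^2\equiv 4x_0\Vl''(x_0)>0 .
\end{equation}
We expand about a constant field near this point and absorb the zero momentum part of the second derivative of ${\cal W}$ into the scalar propagator. The propagator is then $\zeta/(p^2+\zeta\bar m_h^2)$, with $\bar m_h$ of order one. The vertices come from $U$ and from closed vector loops. They are of order one, and the two-point vertex vanishes at $p=0$. The vector masses are of order one, while the scalar mass is of order $\zeta^{1/2}$.

The large mass expansion \cite{Smirnov} now applies to each one-particle irreducible graph. It gives the asymptotic series of a dimensionally regularized Euclidean integral as a sum over ``hard'' subgraphs which contain all the heavy lines. Each hard subgraph is Taylor expanded in the light masses and in its external momenta, and is inserted as a set of local vertices into the remaining ``soft'' graph.

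A hard scalar line gives a factor $\zeta$. In the soft graph all momenta scale as $\zeta^{1/2}$, so a line is of order one and a loop gives $\zeta^{3/2}$. Up to logarithms, a term with $k$ hard scalar lines and $\ell$ soft loops is therefore of order
\begin{equation}
\zeta^{\,k+3\ell/2+j}
\label{count}
\end{equation}
relative to $\Vl$, where $j=0,1,\dots$ comes from the Taylor expansions. Each two-point insertion raises $k$ or $j$, so only finitely many graphs contribute at each order.

Exactly two corrections are larger than $\zeta^2$. For $k=1$ and $\ell=0$, one massless scalar line is attached to a vector loop. The figure eight is scaleless and the theta graph is (\ref{VNLO}). For $k=0$ and $\ell=1$ we have the one-loop determinant of a scalar of mass $m_h$.

A counterterm has the same order as the graph it subtracts, so renormalization preserves (\ref{count}). We define the original model as an effective theory by giving each higher operator a coefficient of the order of its counterterm. By (\ref{VNLO}), the only such operator which enters below $\zeta^2$ is $\tau\rho^8$, with $\mu\,d\tau/d\mu=g^2\beta^4/32\pi^2$. We set $\tau=0$ at the chosen scale $\mu$. Another value of order $\zeta^6$ would just add $\tau x^4$ to $\Vn$. This description holds for $g^2v^2\ll1/\zeta$, which includes all the minima of $\Vl$. The completed model needs no such operators.

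Since $m_h^2>0$, the condition for a minimum can be solved order by order. The minimum moves by a relative amount $O(\zeta)$, which changes the energy only at relative order $\zeta^2$. Thus {\em every minimum of $\Vl$ with $m_h^2>0$ persists to all orders}, and its energy density is
\begin{equation}
E_{\rm br}=\Vl(x_0)+\Vn(x_0)-\frac{m_h^3}{12\pi}+O(e^6\zeta^{-1}).
\label{Eb}
\end{equation}
The three terms are of order $e^6\zeta^{-3}$, $e^6\zeta^{-2}$ and $e^6\zeta^{-3/2}$. Error terms are always understood up to logarithms of $\zeta$.

The energy at an extremum is gauge independent \cite{Nielsen}, and we checked $\Vn$ in two gauges above. It is also independent of $\mu$ to this order, because the running of the couplings in $\Vl$, and of $\tau$, cancels the polynomial coefficient of $\ln\mu$ in $\Vn$.

The origin must be treated separately. Since $xF'=3\sum_iw_im_i^3$, its mass parameter is
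\begin{equation}
m_s^2\equiv2\Vl'(0)=m^2-\frac{\hat e^2|\kappa|}{2\pi}.
\end{equation}
Suppose that $m_s^2>0$. We use the Landau gauge and the canonical rescaling $\phi=\zeta^{-1/2}\bar\phi$. A vertex with $s$ legs is then at most of order $\zeta^{s/2-1}$, and the scalar mass squared is of order $\zeta$. A hard vacuum graph with $l$ loops is at most of order $\zeta^{l-1}$.

The hard two-loop term is $\Vn(0)=-\kappa^2(e-\kappa g)^2L(|\kappa|)/32\pi^2$ in both models. For $\sigma=0$ this follows from (\ref{Y1}). For $\sigma=1$ the scalar current couples to $(e+gz)A$. The propagator of this field differs from that of $a$ in the completed model by the constant $-g^2$, which gives only scaleless integrals.

The first soft term is the determinant of two real scalars of mass $m_s$. A soft gauge line is at most of order $1/p^2$, so each further soft loop costs at least $\zeta^{1/2}$. Massless gauge lines cause no infrared divergence, because gauge invariance makes the massive scalar loops vanish at zero photon momentum. Therefore
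\begin{equation}
E_{\rm sym}=\Vl(0)+\Vn(0)-\frac{m_s^3}{6\pi}+O(e^6\zeta^{-1}).
\label{Es}
\end{equation}

For small $\zeta$ the ordering of the vacua is thus decided by $\Vl$. Define
\begin{equation}
G(x)=\Vl(x)-\Vl(0)-\tfrac12m_s^2x,\qquad m_c^2=-2\inf_{x>0}\frac{G(x)}{x}\ \ge0 .
\end{equation}
Neither $G$ nor $m_c^2$ depends on $m^2$. The potential falls below $\Vl(0)$ somewhere precisely when $m_s^2<m_c^2$. For fixed barred couplings and small $\zeta$ we conclude that
\begin{equation}
\text{the symmetry is broken if } m_s^2<m_c^2,\text{ and unbroken if } m_s^2>m_c^2 .
\label{crit}
\end{equation}
The argument excludes critical points, where the global minimum has $m_h=0$ or $m_s=0$.

When two vacua $x_a$ and $x_b$ are degenerate at leading order, the corrections only move the transition. Let $\delta E$ denote the second and third terms of (\ref{Eb}) or (\ref{Es}). Since $\partial\Vl/\partial m^2=x/2$, the transition moves by
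\begin{equation}
\delta m^2=-2\,\frac{\delta E_b-\delta E_a}{x_b-x_a}.
\label{shift}
\end{equation}

\section{Analysis and Results for the Minimal Model}

For $g=0$ we may take $\zeta=e^2/|\kappa|$. Write the lighter gauge boson mass as $|\kappa|u$. The heavier one is $|\kappa|(1+u)$, and
\begin{equation*}
X\equiv\frac{e^2x}{\kappa^2}=u(1+u),\qquad F=|\kappa|^3(1+3X+2u^3).
\end{equation*}
It follows that $\Vl(x)-\Vl(0)=|\kappa|^3W/6\pi$, where
\begin{gather}
W=c_1X+c_2X^2+c_3X^3-u^3,\label{W}\\
c_1=\frac{3\pi m_s^2}{e^2|\kappa|},\qquad c_2=\frac{\pi\lambda|\kappa|}{4e^4},\qquad c_3=\frac{\pi\nu|\kappa|^3}{120e^6}.\nonumber
\end{gather}

We first consider the massless theory, $c_1=c_2=0$, for which $W=X^3\{c_3-(1+u)^{-3}\}$. A stationary point with $u>0$ satisfies $c_3(1+u)^2(1+2u)=1$. This equation has a solution, which is unique, if and only if
\begin{equation}
0<\nu<\frac{120\,e^6}{\pi|\kappa|^3}.
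\label{thr}
\end{equation}
At that point
\begin{equation}
W=-\frac{u^4}{1+2u}<0,\qquad m_h^2=\frac{4e^2|\kappa|}{\pi}\,\frac{u^3(2+3u)}{(1+2u)^3}>0 .
\end{equation}
The symmetry is therefore broken to all orders in the range (\ref{thr}). For $c_3\ge1$ the massless theory lies on the boundary of (\ref{crit}), and $\Vl$ has no minimum away from the origin. For fixed $c_3>1$, the two-loop logarithm of \cite{TTH} can produce a minimum only at $\ln X\sim-(c_3-1)/\zeta$, which is not seen at any order in $\zeta$.

The threshold (\ref{thr}) explains the dependence on the renormalization point discussed in \cite{TTH,ICKP}. Those papers define a coupling $\nu(M)$ as the sixth derivative of the potential at $v^2=M$. Comparing (\ref{W}) with Eq.~(5.9) of the second paper in \cite{TTH} gives
\begin{equation}
c_3=\frac{\pi\nu(M)|\kappa|^3}{120e^6}+\frac{1-62\tilde M+240\tilde M^2}{(1+4\tilde M)^{11/2}},\qquad \tilde M=\frac{e^2M}{\kappa^2}.
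\end{equation}
Changing $M$ at fixed $\nu(M)$ thus changes the theory. Figure 3 of \cite{ICKP} uses $e=1$, $\kappa=20$, $\nu(M)=0.0005$ and $M=0.5,\ 1,\ 5$. These values give $c_3=1.003,\ 0.906,\ 0.305$. Only the first exceeds one, and it is the only case in that figure without symmetry breaking.

We now turn to general couplings. From (\ref{W}),
\begin{equation}
\frac{d^2W}{dX^2}=2c_2-6H(X),\qquad H=\frac{X}{(1+4X)^{3/2}}-c_3X,\qquad \frac{dH}{dX}=\frac{1-2X}{(1+4X)^{5/2}}-c_3 .
\end{equation}
The last fraction decreases from one to zero on $0\le X\le\frac12$ and is negative afterwards. So $H$ has a single maximum, and $W$ is concave on at most one interval. The interval exists when $c_2<c_*\equiv3\max H$. In that case the convex envelope of $W$ has exactly one straight segment, and the global minimum jumps exactly once as $c_1$ is lowered.

The jump starts from the origin, at positive $c_1$, when $c_2X^2+c_3X^3-u^3$ is negative somewhere. This is the condition
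\begin{equation*}
c_2<c_e\equiv\max_{u\ge0}\Big\{\frac{u}{(1+u)^2}-c_3u(1+u)\Big\}.
\end{equation*}
For $c_3\ge1$ both $c_e$ and $c_*$ vanish. For $0\le c_3<1$ the two maxima are given parametrically by
\begin{align}
c_e&=\frac{3u^2}{(1+u)^2(1+2u)},& c_3&=\frac{1-u}{(1+u)^3(1+2u)},& 0&<u\le1,\\
c_*&=\frac{18X^2}{(1+4X)^{5/2}},& c_3&=\frac{1-2X}{(1+4X)^{5/2}},& 0&<X\le\tfrac12 .
\end{align}
In this range $0<c_e<c_*$, because at $c_2=c_e$ and $c_1=0$ the function $W$ has two separate global minima and cannot be convex. The three regimes are listed in Table \ref{tab}.

\begin{table}[h]
\caption{The global minimum of $\Vl$ in the minimal model as $m_s^2$ is lowered.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ll}
$c_2<c_e$ & jumps from the origin to $v\ne0$ at some $m_s^2>0$\\
$c_e<c_2<c_*$ & leaves the origin at $m_s^2=0$, then jumps to larger $v$ at some $m_s^2<0$\\
$c_2>c_*$ & leaves the origin at $m_s^2=0$ and never jumps\\
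\end{tabular}
\end{ruledtabular}
\end{table}

The middle regime lies between the two kinds of behaviour described in \cite{MNS}. It contains a first order transition between two broken vacua, ending in a critical point at $c_2=c_*$. Both coexisting minima lie strictly outside the concave interval, so both have $m_h^2>0$. This transition therefore persists to all orders, and its position is corrected by (\ref{shift}).

For $\nu=0$ it can be located explicitly. Here $c_e=1/4$ and $c_*=1/\sqrt{12}$, and
\begin{equation*}
W=c_2u^4+(2c_2-1)u^3+(c_1+c_2)u^2+c_1u .
\end{equation*}
Equating this to $c_2(u-u_+)^2(u-u_-)^2$ plus a constant gives
\begin{equation}
c_1=\frac{(1-2c_2)(1-4c_2)}{4c_2},\qquad u_\pm=\frac{1-2c_2\pm\sqrt{1-12c_2^2}}{4c_2}.
\end{equation}

\section{Analysis and Results for the Non-Minimal Model}

We set $\kappa=0$, so that $m_s=m$, and use parity to take $\beta=e\gamma_0>0$. The original and completed models have the same $\Vl$. A convenient variable is
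\begin{equation}
t=\frac KS=\frac{m_1-m_2}{m_1+m_2},\qquad x=\frac{4e^2t^2}{\beta^2(1-t^2)},\qquad S=\frac{\beta x}{t},
\end{equation}
which increases from zero to one with $x$. We have $w_{1,2}=m_{1,2}/S=(1\pm t)/2$ and $x\,dt/dx=t(1-t^2)/2$. It follows that
\begin{gather}
F=\tfrac14S^3(1+3t^2),\qquad xF'=\tfrac38S^3(1+6t^2+t^4),\nonumber\\
x^2F''=\tfrac3{16}S^3(1+21t^2+11t^4-t^6).
\label{Fs}
\end{gather}

Using $1+6t^2-8t^3+t^4=(1-t)(1+t+7t^2-t^3)$, we can write
\begin{equation}
\frac{\Vl'}{x}=\frac{m^2}{2x}+\frac{\lambda}{12}+\frac{(\nu-\nu_*)x}{240}-\frac{e^2\beta}{8\pi}\Big(\frac1t-t+\frac{8t}{1+t}\Big).
\label{mono}
\end{equation}
The derivative of the last bracket with respect to $t$ is $8/(1+t)^2-1-1/t^2$. This is negative for $0<t<1$, since $(1+t^2)(1+t)^2>8t^2$. For $m^2\le0$ the right side of (\ref{mono}) therefore rises from $-\infty$ to $+\infty$ with positive slope. So $\Vl$ has exactly one stationary point at $x>0$. It is the global minimum, and it has $m_h^2>0$.

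By section III C, {\em the symmetry is broken to all orders for every $m^2\le0$, every $\lambda$ and every $\nu>60(e\gamma_0)^3/\pi$} in the weak coupling regime (\ref{scaling}). No relation between $\gamma_0$ and $\nu$ is needed.

For $m=\lambda=0$ the solution can be given in closed form. We normalize the expansion parameter by $\zeta=S/x$ at the minimum. The condition $\Vl'=0$ and (\ref{Fs}) give
\begin{equation}
e\gamma_0=\zeta t,\qquad \nu=\frac{15}{2\pi}\zeta^3(1+6t^2+t^4),\qquad S=\frac{4e^2}{\zeta(1-t^2)},\qquad v^2=\frac S\zeta,
\label{gap}
\end{equation}
and
\begin{equation}
m_h^2=\frac{e^2S}{4\pi}\,(3+6t^2-t^4).
\label{mh}
\end{equation}
These are explicit forms of the implicit one-loop relations of \cite{CK}. They trade the two dimensionless couplings for the two gauge boson masses. They also show that $\pi\nu/60<\zeta^3<2\pi\nu/15$, so the expansion is controlled by $\nu^{1/3}$. The line (\ref{constraint}) is the special case $t^2=O(\zeta)$.

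To evaluate the corrections we define the couplings at $\mu=S$. Then $\Vn=-S^4\Phi(t)/32\pi^2x$, with
\begin{equation}
\Phi(t)=\sum_\pm\Big(\frac{1\pm t}{2}\Big)^6\big(3-8\ln(1\pm t)\big)+\frac{3t^2-1}{32}\big((1-t^2)^2+4\sigma t^2\big).
\end{equation}
The vacuum energy (\ref{Eb}) becomes
\begin{equation}
E_{\rm br}=-\frac{S^3}{96\pi}\left\{1-t^4+\frac{3\zeta}{\pi}\Phi(t)+\Big(\frac{\zeta(1-t^2)(3+6t^2-t^4)}{4\pi}\Big)^{3/2}+O(\zeta^2)\right\}.
\label{Enm}
\end{equation}
The expansion holds for $t$ bounded away from one, that is, for $\nu/\nu_*$ bounded away from one. The two Lagrangians differ at this order only through the term in $\Phi$ proportional to $\sigma$.

The breaking extends to positive $m^2$. Near the origin $G/x\simeq-e^3\sqrt x/6\pi$, so $m_c^2>0$ and the transition is first order for every $\lambda$. For $\lambda=0$, the minimum of $G/x$ satisfies $\nu x^3=30(xF'-F)/\pi$, or
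\begin{equation}
\frac{\nu}{\nu_*}=\frac{1+12t^2+3t^4}{16t^3}.
\label{tc}
\end{equation}
The right side decreases from infinity to one, so there is a unique root. At this root (\ref{Fs}) gives
\begin{equation}
m_c^2=\frac{e^2S}{8\pi}(1+t^2),\qquad m_h^2=\frac{e^2S}{4\pi}(1+4t^2-t^4)>0 .
\end{equation}
We now evaluate $\zeta=S/x$ and $\mu=S$ at the root of (\ref{tc}) and apply (\ref{shift}). The symmetry is restored when $m^2(\mu)$ exceeds
\begin{align}
\frac{\zeta S^2}{32\pi}\bigg\{&1-t^4+\frac{2\zeta}{\pi}\Phi(t)\nonumber\\
&+\frac23\Big(\frac{\zeta(1-t^2)}{4\pi}\Big)^{3/2}\Big((1+4t^2-t^4)^{3/2}-\frac{(1+t^2)^{3/2}}{\sqrt2}\Big)+O(\zeta^2)\bigg\}.
\label{mc}
\end{align}

\section{Conclusions}

We have shown that radiative symmetry breaking in scalar QED with minimal or non-minimal Chern-Simons coupling is stable to all orders at weak coupling. The vacuum energies are given through next-to-next-to-leading order by (\ref{Eb}) and (\ref{Es}), and the phase is determined by (\ref{crit}). This replaces the two-loop numerical examples of \cite{ICKP} by a gauge independent statement for open regions of the couplings.

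In the minimal model the massless theory has the threshold (\ref{thr}), which accounts for the apparent dependence on the renormalization point. With general couplings the model also has a first order transition between two broken vacua.

In the non-minimal model the constraint (\ref{constraint}) is gauge dependent and can be dropped. The vacuum energy and critical mass are (\ref{Enm}) and (\ref{mc}). These results hold for the original Lagrangian, treated as an effective theory, and for its completion (\ref{Lcomp}), which is renormalizable to all orders.

The expansion is asymptotic and omits non-perturbative effects such as vortices. It also fails close to points where the scalar mass vanishes. In particular, it does not determine the true order of the transition where $\Vl$ has no barrier at the origin. That question requires a renormalization group treatment of the light fields.

\end{document}
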